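\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Base-orderability, common bases, and excluded minors]
{A problem of Davies and McDiarmid, and the excluded minors for
  base-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Davies and McDiarmid proved that if a set can be covered by $q$
  independent sets in each of two strongly base-orderable matroids,
  then it can be covered by $q$ common independent sets.  In 1976 they
  asked whether base-orderability is enough.  We show that it is not,
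  for any $q\ge 2$.  The counterexamples have rank seven, are
  representable over the rationals, and come from the Heawood graph.
  We deduce that it is NP-complete to decide whether the ground set of
  two base-orderable matroids can be partitioned into two common
  bases.  With the same tool, a way to add dependent sets to a matroid
  without changing which pairs of bases have exchange-orderings, we
  prove that every base-orderable matroid is a minor of an excluded
  minor for base-orderability, and that, for even $n$, the number of
  these excluded minors on $n$ elements is $2^{2^{n-O(\log n)}}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In any matroid, each element of one basis can be exchanged
symmetrically with some element of a second basis \cite{brualdi}.  One
may ask for more: that these exchanges be organized by a single
bijection, or even that any number of them can be made at once.  This
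leads to the two properties that we compare in this paper.

\begin{definition}
  An \emph{exchange-ordering} for bases $B_1$ and $B_2$ of a matroid
  $M$ is a bijection $\sigma\colon B_1-B_2\to B_2-B_1$ for which
  $(B_1-x)\cup\sigma(x)$ and $(B_2-\sigma(x))\cup x$ are bases for all
  $x\in B_1-B_2$.  A pair of bases with no exchange-ordering is
  \emph{bad}, and $M$ is \emph{base-orderable} if it has no bad pair.

  The matroid $M$ is \emph{strongly base-orderable} if each pair of
  bases $B_1$ and $B_2$ has an exchange-ordering $\sigma$ for which
  $(B_1-X)\cup\sigma(X)$ is a basis for all $X\subseteq B_1-B_2$.
\end{definition}

We write $\BO$ for the class of base-orderable matroids.  Transversal
matroids are strongly base-orderable \cite{brualdi_scrimger}, whereas
$M(K_4)$ is not in $\BO$.  Ingleton \cite{ingleton} showed that the two
properties differ, and Bonin and Savitsky \cite{bonin_savitsky} placed
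an infinite hierarchy of classes, the $k$-base-orderable matroids,
between them.

Much of the interest in strong base-orderability comes from the next
theorem.  For a loopless matroid $M$, let $\beta(M)$ be the least
number of independent sets that cover $E(M)$.  For two such matroids on
the same set, let $\beta(M_1,M_2)$ be the least number of common
independent sets that cover it.

\begin{theorem}[Davies and McDiarmid \cite{davies_mcdiarmid}]
  \label{thm:dm}
  If $M_1$ and $M_2$ are loopless strongly base-orderable matroids on
  the same set, then $\beta(M_1,M_2)=\max\{\beta(M_1),\beta(M_2)\}$.
\end{theorem}

This extends K\H{o}nig's edge-coloring theorem, and it is one of the
few general results on packing common bases, a problem that includes
Rota's basis conjecture and Woodall's conjecture on dijoins.  Davies
and McDiarmid asked whether the theorem holds for all base-orderable
matroids.  The closest earlier work is that of B\'erczi and Schwarcz
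\cite{berczi_schwarcz_relax}, who record the question as open.  They
extended Theorem~\ref{thm:dm} to a larger class, which gives a positive
answer for binary and ternary matroids, and they showed that it is not
enough to exclude $M(K_4)$ as a minor.  Their example, Oxley's matroid
$J$, is not base-orderable.

In Section~\ref{sec:heawood}, we answer the question of Davies and
McDiarmid in the negative.  For each $q\ge2$ we give a base-orderable
matroid $M_1$ and a partition matroid $M_2$ with
$\beta(M_1)=\beta(M_2)=q$ and $\beta(M_1,M_2)=q+1$.  In
Section~\ref{sec:complexity}, we show that no other tractable criterion
should be expected either: for base-orderable matroids, deciding
whether $\beta(M_1,M_2)=2$ is NP-complete.  For arbitrary linear
matroids this was proved in \cite{berczi_schwarcz_hard}.

The other long-standing problem about $\BO$ is to describe its excluded
minors.  Ingleton \cite{ingleton} associated a matroid $M(\Delta)$ with
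each of what he called critical graphs $\Delta$, and proposed that the
excluded minors are these matroids and certain of their
specializations.  Bonin and Savitsky \cite{bonin_savitsky} proved that
infinitely many of the matroids $M(\Delta)$ are excluded minors.  In
Section~\ref{sec:excluded}, we show that the full list is as
complicated as $\BO$ itself: each base-orderable matroid is a minor of
an excluded minor, and indeed of doubly exponentially many excluded
minors of each large even size.  That every member of a class is a
minor of an excluded minor was known for real-representable matroids
\cite{mnw} and for gammoids \cite{mayhew}.

All of these results rest on Theorem~\ref{thm:plant}, proved in
Section~\ref{sec:free}, which lets us add dependent sets to a matroid
while keeping its bad pairs exactly as they were.

Our notation is that of Oxley \cite{oxley}.  A \emph{nonbasis} of a
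rank-$r$ matroid is an $r$-set that is not a basis.  The set of
neighbors of a vertex set $U$ in a graph $G$ is $N_G(U)$.  We use the
fact that $\BO$ is closed under minors, duals, direct sums, and
principal extensions \cite[Proposition 2.2 and Section
7]{bonin_savitsky}.  In particular, it is closed under parallel
extension, free extension, and free coextension.

\section{Free bases and exchange-orderings}\label{sec:free}

In this section, we show that a basis that is far from all nonbases has
many exchange-orderings with any other basis, and we use this room to
add new nonbases.

\begin{definition}
  The \emph{distance} between $r$-sets $X$ and $Y$ is $d(X,Y)=|X-Y|$;
  they are \emph{adjacent} if $d(X,Y)=1$.  An $r$-subset $X$ of the
  ground set of a rank-$r$ matroid $M$ is \emph{$m$-free in $M$} if
  every $r$-subset $Y$ of $E(M)$ with $d(X,Y)\le m$ is a basis of $M$.
\end{definition}

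Since $d$ is a metric, a set at distance $j\le m$ from an $m$-free set
is $(m-j)$-free.

\begin{lemma}\label{lem:box}
  Let $B_1$ and $B_2$ be bases of $M$, with $B_1$ being $m$-free for
  some $m\ge1$.
  \begin{enumerate}
  \item The bases $B_1$ and $B_2$ have an exchange-ordering.
  \item If $d(B_1,B_2)\ge 2m$, and if $S_0$ and $T_0$ are sets with at
    most $m$ elements each, then $B_1$ and $B_2$ have an
    exchange-ordering that maps no element of $S_0$ into $T_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Set $K=B_1\cap B_2$, $S=B_1-B_2$, $T=B_2-B_1$, and $s=|S|=|T|$.  Let
  $G$ be the bipartite graph in which $x\in S$ is joined to $y\in T$
  when $(B_2-y)\cup x$ is a basis.  All sets $(B_1-x)\cup y$ are bases
  since $B_1$ is $1$-free, so the exchange-orderings are the perfect
  matchings of $G$.  We claim that
  \begin{equation}\label{eq:expand}
    |N_G(U)|\ge\min\{|U|+m,\,s\}
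    \qquad\text{whenever } \varnothing\ne U\subseteq S.
  \end{equation}

  The fundamental circuit of $x\in U$ with respect to $B_2$ is
  contained in $x\cup K\cup N_G(U)$, so $U\subseteq\cl(K\cup N_G(U))$.
  Since $K\cup U$ is independent, $|N_G(U)|\ge|U|$.  Assume that
  (\ref{eq:expand}) fails, and set $j=|N_G(U)|-|U|+1$.  Then $1\le j\le
  m$ and $j\le|N_G(U)|$.  Let $W$ be a $j$-subset of $N_G(U)$.  The set
  $K\cup U\cup W$ has $|K|+|N_G(U)|+1$ elements and lies in
  $\cl(K\cup N_G(U))$, so it is dependent.  It has at most $r(M)$
  elements since $|N_G(U)|<s$.  Adjoining elements of $S-U$ to it gives
  a nonbasis at distance $j$ from $B_1$, which is impossible.  This
  proves (\ref{eq:expand}), and part (1) follows by Hall's theorem.

  For part (2), let $G'$ be obtained from $G$ by deleting all edges
  from $S\cap S_0$ to $T\cap T_0$, and let $\varnothing\ne U\subseteq
  S$.  If $|U|\le s-m$, then
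  $$|N_{G'}(U)|\ge|N_G(U)|-m\ge|U|.$$
  Otherwise $|U|>s-m\ge m$, so $U-S_0$ is nonempty and
  $$|N_{G'}(U)|\ge|N_G(U-S_0)|\ge\min\{|U-S_0|+m,\,s\}\ge|U|.$$
  By Hall's theorem, $G'$ has a perfect matching.
\end{proof}

The nonbases that we add will be those of a second matroid, in which
the exchanges that fail at any one basis involve few elements.

\begin{definition}
  A matroid $P$ is \emph{$m$-confined} if for each basis $B$ of $P$
  there are sets $S_0$ and $T_0$, with at most $m$ elements each, such
  that every nonbasis adjacent to $B$ is $(B-x)\cup y$ for some $x\in
  S_0$ and $y\in T_0$.
\end{definition}

The first conclusion of the next theorem is an instance of an
observation of Pendavingh and van der Pol \cite{pvdp}, that families of
nonbases that are mutually nonadjacent can be combined.  The second
conclusion is the one that matters here.

\begin{theorem}\label{thm:plant}
  Let $M$ and $P$ be rank-$r$ matroids on the same set, and let
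  $m\ge1$.  Assume that $P$ is base-orderable and $m$-confined, and
  that each nonbasis of $P$ is $2m$-free in $M$.  Then the common bases
  of $M$ and $P$ are the bases of a matroid, which we denote by
  $M\wedge P$, and $M\wedge P$ has the same bad pairs as $M$.
\end{theorem}

\begin{proof}
  We may assume that $P$ has a nonbasis.  Call a basis of $P$
  \emph{exposed} if it is adjacent to a nonbasis of $P$.  Exposed bases
  exist, and they are $(2m-1)$-free in $M$, so $M$ and $P$ have a
  common basis.  Let $B_1$ and $B_2$ be common bases and let $x\in
  B_1-B_2$.  Choose $y,z\in B_2-B_1$ so that $(B_1-x)\cup y$ is a basis
  of $M$ and $(B_1-x)\cup z$ is a basis of $P$.  Either the first set
  is a common basis, or it is a nonbasis of $P$.  In the latter case it
  is $1$-free in $M$, so the second set is a common basis.  Thus
  $M\wedge P$ is a matroid.

  By part (1) of Lemma~\ref{lem:box}, neither member of a bad pair of
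  $M$ is $1$-free in $M$.  Both members are therefore bases of $P$.
  They form a bad pair of $M\wedge P$ since every basis of $M\wedge P$
  is a basis of $M$.

  Conversely, let $B_1$ and $B_2$ be bases of $M\wedge P$ that have an
  exchange-ordering in $M$.  If neither is exposed, then that ordering
  is also one for $M\wedge P$.  So, by symmetry, assume that $B_1$ is
  exposed.

  First suppose that $B_2$ is exposed or that $d(B_1,B_2)\le 2m-1$.
  Take an exchange-ordering $\sigma$ for $B_1$ and $B_2$ in $P$.  Each
  set $(B_1-x)\cup\sigma(x)$ is a basis of $M$ since $B_1$ is $1$-free
  in $M$.  So is each set $(B_2-\sigma(x))\cup x$, because either $B_2$
  is $1$-free in $M$ or this set is within distance $2m-1$ of $B_1$.
  Thus $\sigma$ is an exchange-ordering in $M\wedge P$.

  Now suppose that $B_2$ is not exposed and $d(B_1,B_2)\ge2m$.  Let
  $S_0$ and $T_0$ be the sets for $B_1$ in the definition of an
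  $m$-confined matroid.  Since $2m-1\ge m$, part (2) of
  Lemma~\ref{lem:box} gives an exchange-ordering $\sigma$ in $M$ that
  maps no element of $S_0$ into $T_0$.  The sets $(B_1-x)\cup\sigma(x)$
  are bases of $P$ by the choice of $S_0$ and $T_0$, and the sets
  $(B_2-\sigma(x))\cup x$ are bases of $P$ since $B_2$ is not exposed.
  Again $\sigma$ is an exchange-ordering in $M\wedge P$.
\end{proof}

The simplest case turns one basis into a circuit-hyperplane.

\begin{corollary}\label{cor:tighten}
  Let $X$ be a $2$-free basis of $M$, with $\varnothing\ne X\ne E(M)$.
  The bases of $M$ other than $X$ are the bases of a matroid that has
  the same bad pairs as $M$.
\end{corollary}

\begin{proof}
  Let $P$ be the transversal matroid presented by $E(M)-X$ and $r(M)-1$
  copies of $E(M)$.  It is base-orderable, and its only nonbasis is
  $X$, so it is $1$-confined.  Apply Theorem~\ref{thm:plant} with
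  $m=1$.
\end{proof}

\section{A base-orderable matroid from the Heawood graph}
\label{sec:heawood}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
  For each $q\ge2$, there are rank-$7$ matroids $M_1$ and $M_2$ on a
  set of $7q$ elements such that
  \begin{enumerate}
  \item $M_1$ is base-orderable and representable over $\Q$,
  \item $M_2$ is a partition matroid,
  \item $\beta(M_1)=\beta(M_2)=q$, and
  \item $\beta(M_1,M_2)=q+1$.
  \end{enumerate}
\end{theorem}

The idea is to find a transversal matroid in which the partition into
common bases promised by Theorem~\ref{thm:dm} is essentially unique and
uses a $2$-free basis, and then to remove that basis.

For $i\in\Z_7$, set $L_i=\{i+1,i+2,i+4\}$.  These seven sets are the
lines of the Fano plane, and the bipartite graph that records the
incidences $j\in L_i$ is the Heawood graph.  Let $T$ be the $7\times7$
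matrix whose entry in row $j$ and column $i$ is an indeterminate
$t_{ji}$ if $j\in L_i$, and is $0$ otherwise.  Let $H_0$ be the matroid
represented by $[\,I_7\mid T\,]$, where the columns of the identity
matrix are labeled by $B=\{b_j:j\in\Z_7\}$ and those of $T$ by
$A=\{a_i:i\in\Z_7\}$.  The nonzero entries of $T$ are independent
indeterminates, so $H_0$ is transversal.

Each $7$-subset of $A\cup B$ has the form
$$X(I,J)=\{a_i:i\in I\}\cup\{b_j:j\notin J\}$$
for subsets $I$ and $J$ of $\Z_7$ with $|I|=|J|$.  It is a basis of
$H_0$ if and only if the minor of $T$ with rows $J$ and columns $I$ is
nonzero, that is, if and only if there is a bijection $\pi\colon I\to
J$ with $\pi(i)\in L_i$ for all $i\in I$.

\begin{lemma}\label{lem:twofree}
  The set $A$ is $2$-free in $H_0$.
\end{lemma}

\begin{proof}
  We must show that $X(I,J)$ is a basis when $|I|=|J|\ge5$.  In the
  Fano plane, one line covers three points, two lines cover five, three
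  or four lines cover at least six, and five or more lines cover all
  seven.  Let $\varnothing\ne U\subseteq I$.  If $|U|\le4$, then the
  lines $L_i$ with $i\in U$ cover at least $|U|+2$ points, and so at
  least $|U|$ points of $J$.  If $|U|\ge5$, then they cover all of $J$.
  Hall's theorem gives the required bijection.
\end{proof}

By Corollary~\ref{cor:tighten}, we may let $H$ be the matroid whose
bases are the bases of $H_0$ other than $A$.  Since $1\in L_0$, the
sets
\begin{equation}\label{eq:pair}
  (A-a_0)\cup b_1 \qquad\text{and}\qquad (B-b_1)\cup a_0
\end{equation}
are disjoint bases of $H$.

\begin{proposition}\label{prop:H}
  The matroid $H$ is base-orderable and representable over $\Q$.
\end{proposition}

\begin{proof}
  The transversal matroid $H_0$ has no bad pair, so neither does $H$,
  by Corollary~\ref{cor:tighten}.

  To represent $H$, we need rational values of the $t_{ji}$ at which
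  $\det T$ vanishes but no nonzero minor of $T$ of smaller order does.
  By Lemma~\ref{lem:twofree}, all $6\times6$ minors of $T$ are nonzero,
  so each $t_{ji}$ occurs in $\det T$.  The polynomial $\det T$ is
  homogeneous of degree one in the variables of each row and in those
  of each column.  Hence, in any factorization of $\det T$, the
  variables of a given row or column occur in just one factor.  Since
  the Heawood graph is connected, $\det T$ is irreducible.

  Fix one variable $t$ and write $\det T=tQ+R$, where $t$ occurs in
  neither $Q$ nor $R$.  By Gauss's lemma, the substitution $t=-R/Q$
  annihilates only the multiples of $\det T$.  It therefore turns each
  nonzero minor of order at most six into a nonzero rational function
  of the other variables.  Now give those variables rational values at
  which $Q$ and these finitely many functions are nonzero.
\end{proof}

Let $\Gamma$ be the digraph on $\Z_7$ with an arc from $i$ to $j$ when
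$j\in L_i$; it is the Paley tournament on seven vertices.  For
$I\subseteq\Z_7$, the set $X(I,I)$ is a basis of $H_0$ if and only if
$I$ can be partitioned into the vertex sets of directed cycles of
$\Gamma$.  We do not claim the next lemma as new.  It reflects the
exceptional role of the Heawood graph in P\'olya's permanent problem
\cite{mccuaig,rst}, and digraphs with this property are studied in
\cite{abreu}.

\begin{lemma}\label{lem:paley}
  The set $\Z_7$ cannot be partitioned into the vertex sets of two or
  more directed cycles of $\Gamma$.
\end{lemma}

\begin{proof}
  Since $\Gamma$ has no directed cycle of length one or two, such a
  partition would consist of a $3$-cycle and a $4$-cycle.  Three steps
  from $\{1,2,4\}$ sum to $0$ modulo $7$ only if they are $1$, $2$, and
  $4$ in some order.  So, after a translation, the $3$-cycle has vertex
  set $\{0,1,3\}$ or $\{0,2,3\}$.  The first set consists of all
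  out-neighbors of $6$, and the second consists of all in-neighbors of
  $4$.  In either case, one of the remaining vertices lies on no
  directed cycle that avoids the $3$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $M_1$ be obtained from $H$ by replacing each $b_i$ by a parallel
  class of $q-1$ copies of $b_i$.  Assertion (1) follows from
  Proposition~\ref{prop:H}.  Let $M_2$ be the direct sum of seven
  copies of $U_{1,q}$, the $i$th of which consists of $a_i$ and the
  copies of $b_i$.  The ground set is the union of $q$ disjoint bases
  of $M_2$.  It is also the union of $q$ disjoint bases of $M_1$,
  namely, the two in (\ref{eq:pair}) and $q-2$ copies of $B$.  Thus
  assertions (2) and (3) hold.

  The sets $A-a_0$ and $\{a_0\}$, along with $q-1$ copies of $B$, are
  common independent sets that cover the ground set, so
  $\beta(M_1,M_2)\le q+1$.  Assume that $q$ common independent sets
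  cover it.  By counting elements, they are disjoint common bases.
  Being bases of $M_2$, they are, up to the choice of parallel copies,
  the sets $X(I_1,I_1),\ldots,X(I_q,I_q)$ for some disjoint sets
  $I_1,\ldots,I_q$ whose union is $\Z_7$.  Being bases of $M_1$, none
  of them is $A$, so at least two of the sets $I_l$ are nonempty, and
  each $I_l$ can be partitioned into the vertex sets of directed cycles
  of $\Gamma$.  This contradicts Lemma~\ref{lem:paley}.
\end{proof}

Note that Theorem~\ref{thm:main} is consistent with the conjecture of
Aharoni and Berger that $\beta(M_1,M_2)\le\max\{\beta(M_1),
\beta(M_2)\}+1$ for all loopless matroids (see
\cite{berczi_schwarcz_relax}).

The example settles only the first level of the hierarchy in
\cite{bonin_savitsky}.  A matroid is \emph{$k$-base-orderable} if each
pair of bases has an exchange-ordering in which any $k$ or fewer of the
exchanges can be made at once, in both bases.  The matroid $H$ is not
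$2$-base-orderable.  To see this, let $\sigma$ be an exchange-ordering
from the first basis in (\ref{eq:pair}) to the second.  Since $A$ is
not a basis, $\sigma(b_1)=b_j$ and $\sigma(a_i)=a_0$ for some $j\ne1$
and $i\ne0$.  The corresponding exchanges in the second basis force
$j\in L_0$ and $1\in L_i$.  Since $L_0\cap L_i=\{1\}$, the two elements
$b_l$ with $l\in L_i-\{1\}$ are images of elements other than $a_i$ and
$b_1$.  Bringing both into the first basis gives a set that contains
the dependent set $a_i\cup\{b_l:l\in L_i\}$.  We do not know whether
Theorem~\ref{thm:dm} holds for $k$-base-orderable matroids for some
$k\ge2$.

\section{The complexity of packing common bases in $\BO$}
\label{sec:complexity}

By Theorem~\ref{thm:dm}, two strongly base-orderable matroids have a
partition into two common bases as soon as each has a partition into
two bases.  In this section, we show that for base-orderable matroids
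the same question is intractable.

\begin{theorem}\label{thm:np}
  The following problem is NP-complete: given a direct sum $M_1$ of
  copies of $H$ and $U_{2,4}$, and a direct sum $M_2$ of copies of
  $U_{1,2}$ on the same set, decide whether the ground set is the union
  of two disjoint common bases.
\end{theorem}

The matroids in this theorem are base-orderable and representable over
$\Q$, and each is the union of two disjoint bases.  We treat a
partition into two sets as a coloring with two colors.  Each component
of $M_2$ forces two elements to get different colors.  The next lemma
shows that $H$ can be used to force two elements to get the same color.

\begin{lemma}\label{lem:gadget}
  There is a partition of $E(H)$ into two bases that separates $a_i$
  from $b_i$ for $2\le i\le6$.  In every such partition, one basis
  contains $a_0$ and $b_0$, and the other contains $a_1$ and $b_1$.
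\end{lemma}

\begin{proof}
  The bases in (\ref{eq:pair}) give such a partition.  In any such
  partition, each basis has exactly two elements of
  $\{a_0,b_0,a_1,b_1\}$.  So if $a_0$ were separated from $b_0$, then
  $a_1$ would be separated from $b_1$, contrary to the case $q=2$ of
  the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
  The problem is clearly in NP.  It is NP-complete to decide whether
  the vertices of a $3$-uniform hypergraph can be colored with two
  colors so that no edge is monochromatic \cite{lovasz}.  Take such a
  hypergraph, which we may assume has no isolated vertex.

  For each edge $e$ and vertex $v\in e$, take a copy $H^{v,e}$ of $H$,
  with elements $a_i^{v,e}$ and $b_i^{v,e}$.  For each edge $e$, take
  two copies of $U_{2,4}$, on the sets
  $$\{x^{v,e}:v\in e\}\cup\{z^e\}\qquad\text{and}\qquad
  \{y^{v,e}:v\in e\}\cup\{w^e\}.$$
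  Let $M_1$ be the direct sum of all of these matroids.  For each
  vertex $v$, arrange the edges that contain $v$ in a cyclic order.
  The components of $M_2$ are the following pairs, which partition
  $E(M_1)$:
  \begin{enumerate}
  \item $\{a_i^{v,e},b_i^{v,e}\}$, for $v\in e$ and $2\le i\le6$,
  \item $\{b_0^{v,e},b_1^{v,f}\}$, where $f$ follows $e$ in the cyclic
    order at $v$ (possibly $f=e$),
  \item $\{a_1^{v,e},x^{v,e}\}$ and $\{a_0^{v,e},y^{v,e}\}$, for $v\in
    e$, and
  \item $\{z^e,w^e\}$, for each edge $e$.
  \end{enumerate}

  Consider a partition into two common bases.  By
  Lemma~\ref{lem:gadget} and the pairs in (1), the elements $a_0^{v,e}$
  and $b_0^{v,e}$ have one color, and $a_1^{v,e}$ and $b_1^{v,e}$ have
  the other.  By the pairs in (2), the color of $a_0^{v,e}$ depends
  only on $v$; give $v$ this color.  By the pairs in (3), $x^{v,e}$ has
  the color of $v$.  Each copy of $U_{2,4}$ has two elements of each
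  color, so no edge is monochromatic.

  Conversely, take a coloring of the vertices with no monochromatic
  edge.  Color $H^{v,e}$ by the partition in (\ref{eq:pair}), with
  $a_0^{v,e}$ getting the color of $v$.  Give $x^{v,e}$ the color of
  $v$, and give $z^e$ the color that occurs just once on $e$.  Give
  $y^{v,e}$ and $w^e$ the colors opposite to those of $x^{v,e}$ and
  $z^e$, respectively.  Both color classes are then bases of $M_1$, and
  every pair in (1)--(4) gets both colors.
\end{proof}

\section{Every base-orderable matroid is a minor of an excluded minor}
\label{sec:excluded}

We now apply Theorem~\ref{thm:plant} to matroids that do have bad
pairs.  Our goal is the following result.

\begin{theorem}\label{thm:universal}
  Let $N$ be a base-orderable matroid.  For all sufficiently large $r$,
  there are at least $2^{\binom{2r}{r}/(4r^4)}$ non-isomorphic excluded
  minors for $\BO$ that have $2r$ elements and an $N$-minor.
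\end{theorem}

The first lemma, a variant of \cite[Lemmas 2.3 and
2.4]{bonin_savitsky}, shows that being an excluded minor depends only
on the bad pairs.

\begin{lemma}\label{lem:criterion}
  A matroid $M$ is an excluded minor for $\BO$ if and only if it has a
  bad pair and each of its bad pairs partitions $E(M)$.
\end{lemma}

\begin{proof}
  If $B_1$ and $B_2$ form a bad pair, then contracting $B_1\cap B_2$
  and deleting $E(M)-(B_1\cup B_2)$ gives a minor with a bad pair.  So
  the condition is necessary.  For sufficiency, write a proper minor as
  $M/I\backslash J$, where $I$ is independent, $J$ is coindependent,
  and $I\cup J\ne\varnothing$.  If $B_1$ and $B_2$ are bases of this
  minor, then $B_1\cup I$ and $B_2\cup I$ are bases of $M$ that do not
  partition $E(M)$.  Thus they have an exchange-ordering, and it is
  also an exchange-ordering for $B_1$ and $B_2$ in the minor.
\end{proof}

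We next need an excluded minor in which most sets are far from the
nonbases.  Let $V_1,\ldots,V_6$ be disjoint nonempty sets with
$$|V_1\cup V_2\cup V_3|=|V_4\cup V_5\cup V_6|=r
\qquad\text{and}\qquad |V_1\cup V_2\cup V_4\cup V_5|=r+1.$$
Bonin and Savitsky \cite[Theorem 8.1]{bonin_savitsky} proved that there
is a rank-$r$ excluded minor for $\BO$ on $V_1\cup\cdots\cup V_6$ whose
proper nonempty cyclic flats are
$$V_2\cup V_3\cup V_5,\qquad V_1\cup V_3\cup V_4,\qquad
V_1\cup V_5\cup V_6,\qquad V_2\cup V_4\cup V_6,$$
with ranks $r-|V_1|$, $r-|V_2|$, $r-|V_4|$, and $r-|V_5|$,
respectively.  Let $M_r$ be such a matroid in which each of $|V_1|$,
$|V_2|$, $|V_4|$, and $|V_5|$ is $\lfloor(r+1)/4\rfloor$ or
$\lceil(r+1)/4\rceil$.

\begin{lemma}\label{lem:room}
  Fix $m\ge1$.  For all sufficiently large $r$, at least half of the
  $r$-subsets of $E(M_r)$ are $m$-free in $M_r$.
\end{lemma}

\begin{proof}
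  Each of the four flats $Z$ above has at most $r+1$ elements and rank
  at least $3r/4-1$.  A nonbasis $Y$ has more than $r(Z)$ elements in
  one of them, so $|Y\cap Z|\ge3r/4$ for that flat.  If $X$ is a
  uniformly random $r$-subset of $E(M_r)$, then $|X\cap Z|$ has mean at
  most $(r+1)/2$ and variance at most $r/4$.  By Chebyshev's
  inequality, with probability $1-O(1/r)$ we have $|X\cap Z|\le5r/8$
  for all four flats.  Any such $X$ is at distance at least $r/8$ from
  every nonbasis.
\end{proof}

The last ingredient is a confined matroid that has $N$ as a minor.  Let
$N$ have rank $\rho$ and ground set $F$, with $|F|=h\ge1$.  Let $C$ and
$D$ be disjoint from each other and from $F$, with $|C|=r-\rho$.  Let
$P$ be the rank-$r$ matroid obtained from $N$ by freely coextending by
the elements of $C$ and then freely extending by the elements of $D$.
After the coextensions, the rank of a subset $Y$ of $C\cup F$ is
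$\min\{|Y|,\,r_N(Y\cap F)+|C|\}$.  Hence an $r$-subset $Y$ of $E(P)$ is
a basis of $P$ if and only if $\varphi(Y)\ge0$, where
\begin{equation}\label{eq:phi}
  \varphi(Y)=|C-Y|-\bigl(|Y\cap F|-r_N(Y\cap F)\bigr).
\end{equation}

\begin{lemma}\label{lem:P}
  The matroid $P$ has the following properties:
  \begin{enumerate}
  \item $P/C\backslash D=N$, and $P$ is base-orderable if $N$ is,
  \item if $X$ is an $r$-set with $C\subseteq X\subseteq C\cup F$, then
    $d(X,Y)<h$ for each nonbasis $Y$ of $P$, and
  \item $P$ is $2h$-confined.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assertion (1) follows from the construction and the closure
  properties of $\BO$.  The nullity of a subset of $F$ in $N$ is at
  most $h-\rho$, so, by (\ref{eq:phi}), each nonbasis $Y$ has
  $|C-Y|<h-\rho$.  Assertion (2) follows since $|X-Y|\le|C-Y|+\rho$.

  For assertion (3), let $B'$ be a basis that is adjacent to a nonbasis
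  $(B'-x)\cup y$.  Then $|C-B'|\le h-\rho$.  Removing an element from a
  set never lowers $\varphi$, and raises it by one if the element is in
  $C$.  Adding an element lowers $\varphi$ by at most one, and does not
  change it if the element is in $D$.  Since $\varphi((B'-x)\cup
  y)<\varphi(B')$, we get $x\in B'-C$ and $y\in(C\cup F)-B'$.  The
  first of these sets has $\rho+|C-B'|\le h$ elements, and the second
  has at most $|C-B'|+h\le2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
  We may assume that $N$ is nonempty; let it have $h$ elements and rank
  $\rho$.  Let $\mathcal{X}$ be the set of $5h$-free bases of $M_r$.
  By Lemma~\ref{lem:room}, $|\mathcal{X}|\ge\frac12\binom{2r}{r}$ for
  large $r$.  Fix $X\in\mathcal{X}$.  Partition $E(M_r)$ into sets $C$,
  $F$, and $D$ with $|C|=r-\rho$, $|F|=h$, and $C\subseteq X\subseteq
  C\cup F$.  Identify $E(N)$ with $F$, and form $P$ as above.

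  By Lemma~\ref{lem:P}, $P$ is base-orderable and $2h$-confined, and
  its nonbases are $4h$-free in $M_r$.  By Theorem~\ref{thm:plant},
  $M=M_r\wedge P$ has the same bad pairs as $M_r$, so it is an excluded
  minor for $\BO$ by Lemma~\ref{lem:criterion}.  Each $r$-set $Y$ with
  $C\subseteq Y\subseteq C\cup F$ is within distance $h$ of $X$, and so
  is a basis of $M_r$.  Thus $M/C\backslash D=P/C\backslash D=N$.

  Let $\mathcal{W}$ be a maximal subset of $\mathcal{X}$ whose members
  are at distance at least $h+3$ from $X$ and at distance at least $3$
  from one another.  The number of $r$-sets within distance $h+2$ of
  $X$ is bounded by a polynomial in $r$, and the number within distance
  $2$ of a given $r$-set is $1+r^2+\binom r2^2\le r^4$.  So, for large
  $r$,
  $$|\mathcal{W}|\ge\frac{1}{3r^4}\binom{2r}{r}.$$
  Each member of $\mathcal{W}$ is $2$-free in $M$, and it remains
  $2$-free when other members of $\mathcal{W}$ are made nonbases.  By
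  Corollary~\ref{cor:tighten}, applied repeatedly, removing any subset
  of $\mathcal{W}$ from the set of bases of $M$ gives a matroid with
  the same bad pairs as $M$, and hence an excluded minor for $\BO$.  No
  member of $\mathcal{W}$ lies between $C$ and $C\cup F$, so
  contracting $C$ and deleting $D$ still gives $N$.  We obtain
  $2^{|\mathcal{W}|}$ different matroids on $E(M_r)$, and at most
  $(2r)!$ of them lie in any one isomorphism class.  For large $r$,
  this gives the stated bound.
\end{proof}

By Lemma~\ref{lem:criterion}, each excluded minor for $\BO$ has $2r$
elements, where $r$ is its rank.  There are at most
$2^{\binom{2r}{r}}$ matroids of rank $r$ on a given set of $2r$
elements, so Theorem~\ref{thm:universal} has the following
consequences.

\begin{corollary}
  Every matroid either has an excluded minor for $\BO$ as a minor or is
  a minor of one.  If $e_n$ is the number of excluded minors for $\BO$
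  on $n$ elements, up to isomorphism, then $e_n=0$ for odd $n$, while
  $\log_2\log_2e_n=n-O(\log n)$ as $n\to\infty$ through even values.
\end{corollary}

For comparison, a critical graph for rank $r$ is determined by an
orientation of some $K_{s,t}$ with $s+t=r+1$, so there are at most
$r\,2^{(r+1)^2/4}$ of them.  The matroids $M(\Delta)$ can therefore
account for only a vanishing fraction of the excluded minors.  This
does not conflict with Ingleton's proposal, since each excluded minor
constructed above is a specialization of $M_r$, which is one of the
matroids $M(\Delta)$.  It shows that the specializations of these
matroids already contain every base-orderable matroid as a minor.

Lemma~\ref{lem:box} controls only single exchanges.  We have not proved
counterparts of Theorem~\ref{thm:universal} for strong
base-orderability or for $k$-base-orderability with $k\ge2$.

\end{document}
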